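\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Det}{\operatorname{\mathsf{Det}}}
\newcommand{\HH}{\mathsf{H}_{X|Y}}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\PCC}{\operatorname{PCC}}

\title{A Short Proof of Tight Lower Bounds for Algebraic Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

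\begin{document}
\maketitle

\begin{abstract}
When an input is divided between two players, communication complexity asks how much of it they must reveal. In the algebraic model of Abelson and Grigoriev, Alice and Bob hold vectors $X,Y\in\F^n$, where $\F\in\{\R,\C\}$, and reveal values of polynomials in their own coordinates. A referee uses polynomial tests on these values to decide whether $(X,Y)$ lies in a given set. Blanc, Dwivedi, Hansen, Limaye and Mahajan (2026) found a determinantal condition on the boundary of the set under which even probabilistic protocols need $2n$ messages.

\begin{itemize}
\item \textbf{A short proof.} We prove their theorem in full, by one argument for both fields. If Alice sends fewer than $n$ messages, some nonzero vector field annihilates them all, and the product rule turns this vector field into a kernel vector of the matrix in their condition. No Hessian of a test is ever computed.

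\item \textbf{New tight bounds.} The same vector field shows that inner product needs exactly $2n$ messages for $n\geq2$, which answers a question of theirs. It also gives the exact bound $2n$ for their perturbed set-intersection problem.

\item \textbf{Extension.} The proof also covers their model based on Blum--Shub--Smale machines.
\end{itemize}
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

In Yao's model of communication~\cite{Yao79}, two players exchange bits in order to compute a function of their joint input. Its algebraic counterpart counts field elements instead. Alice holds $X\in\F^n$ and Bob holds $Y\in\F^n$, with $\F\in\{\R,\C\}$. Each message is the value of a polynomial in the sender's input, and it goes to a referee. Since $2n$ messages reveal everything, a lower bound of $2n$ is the best possible. Two tasks have been studied in this model.

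\paragraph*{Polynomial evaluation problem.}
Here the referee must obtain $g(X,Y)$, for a fixed polynomial $g$, as a polynomial in the messages. Abelson~\cite{Abelson80} bounded the number of messages from below using the rank of the \emph{mixed Hessian}
\[
  \HH(g)=\left(\frac{\partial^2g}{\partial X_i\partial Y_j}\right)_{i,j\in[n]}.
\]

\paragraph*{Set-recognition problem.}
Here the referee must decide whether $(X,Y)$ belongs to a fixed set $S$, by branching on polynomial tests of the messages. The least number of messages needed with error probability at most $1/3$ is denoted by $\PCC_\F(S)$. (Section~\ref{sec:prelims} has the definitions.) The basic examples are zero sets $V(F)=\{F=0\}$ and real threshold sets $S(F)=\{F\leq0\}$.

Grigoriev~\cite{Gri2008} introduced this task and studied it for $\IP_n=\sum_iX_iY_i$. His argument forces each player to send at least $n-3$ messages. Blanc, Dwivedi, Hansen, Limaye and Mahajan~\cite{BDHLM} developed it into a general and tight criterion, in terms of
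\[
  R_F=\Det\begin{pmatrix}\HH(F)&\nabla_XF\\(\nabla_YF)^T&0\end{pmatrix}.
\]
The following statement collects their main theorem in its real and complex forms. We write $\partial S$ for the Euclidean boundary of $S$.

\begin{theorem}[{\cite[Sections 1 and 5]{BDHLM}}]
\label{thm:main}
Let $F\in\F[X,Y]$ be irreducible.
\begin{enumerate}
\item Let $\F=\R$ and $F\nmid R_F$. If $S$ is semialgebraic and $\dim(\partial S\cap V(F))=2n-1$, then $\PCC_\R(S)\geq2n$.
\item Let $\F=\C$ and $F\nmid R_F$. If $S$ is constructible of dimension $2n-1$ and its Zariski closure contains $V(F)$, then $\PCC_\C(S)\geq2n$.
\item Suppose that $F(u)=0$ and $R_F(u)\neq0$ for some $u\in\F^n\times\F^n$. Then $\PCC_\R(S(F))\geq2n$ if $\F=\R$, and $\PCC_\C(V(F))\geq2n$ if $\F=\C$.
\end{enumerate}
\end{theorem}

\subsection{Our results and techniques}

\subsubsection{Summary and organization}

\begin{itemize}
\item We give a short proof of Theorem~\ref{thm:main}. The algebraic step is in Section~\ref{sec:fields}, and Section~\ref{sec:framework} applies it to protocols. No result of~\cite{BDHLM} or~\cite{Gri2008} is assumed.
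\item In Section~\ref{sec:new} we determine the complexity of two problems that Theorem~\ref{thm:main} had left unsettled.
\item In Section~\ref{sec:bss} we recover the extension of Theorem~\ref{thm:main} to bounded-time BSS machines.
\end{itemize}

\subsubsection{Framework for probabilistic communication}

Call an irreducible polynomial $F$ a \emph{facet polynomial} of $S$ if it divides every polynomial that vanishes on $\partial S$. The geometric hypotheses of Theorem~\ref{thm:main} serve only to ensure this property. We also put $F$ in the empty corner of the matrix above:
\[
  B_F=\begin{pmatrix}\HH(F)&\nabla_XF\\(\nabla_YF)^T&F\end{pmatrix}.
\]

\begin{theorem}[Lower bound from a facet]
\label{thm:facet}
Let $\F\in\{\R,\C\}$, and let $F$ be a facet polynomial of $S\subseteq\F^n\times\F^n$. Then
\[
  \PCC_\F(S)\geq2(\rank B_F-1),
\]
where the rank is taken over $\F(X,Y)$.
\end{theorem}

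Expanding along the last row gives
\begin{equation}
\label{eq:det}
  \Det B_F=R_F+F\cdot\Det\HH(F).
\end{equation}
So if $F\nmid R_F$, then $B_F$ has rank $n+1$ and the bound is $2n$.

\medskip
\noindent\textbf{Proof technique.}
We start as Grigoriev does, by finding a nonzero test $G$ that is divisible by $F$. Suppose that $G$ uses fewer than $n$ of Alice's messages. Linear algebra gives a nonzero vector field $D=\sum_iv_i(X)\,\partial/\partial X_i$ that annihilates these messages, and hence $G$. The product rule then gives
\[
  DF=\lambda(X)\,F.
\]
This identity and its $n$ derivatives in $Y$ say exactly that $(v^T,-\lambda)B_F=0$. Thus $B_F$ is singular.

The proof in~\cite{BDHLM} instead reduces to polynomial evaluation and applies Abelson's bound. That requires showing that the mixed Hessian of $F^mh$ is nonsingular for an unknown multiplicity $m$ and an unknown cofactor $h$. It is done by squaring the test, expanding the Hessian, applying the matrix determinant lemma, extracting a power of $F$, and evaluating what remains modulo $F$ by row and column operations. Over $\C$, a separate averaging argument selects a tree and a path. The weaker bound from minors needs a second Hessian computation.

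None of these steps is needed here. We differentiate the test only once, and $m$ and $h$ disappear at that point.

\subsubsection{New lower bounds}

Let $\SI_n=\prod_{i,j\in[n]}(X_i-Y_j)$ and $\SI_{n,\varepsilon}=\SI_n-\varepsilon$. The bounds in~\cite{BDHLM} are $2n-4$ for $\IP_n$ and $2n-6$ for $\SI_{n,\varepsilon}$, and that paper asks whether $2n$ holds for $\IP_n$. For both polynomials the equation $DF=\lambda F$ can be solved by inspection, and this closes the gaps.

\begin{theorem}
\label{thm:new}
Let $n\geq2$, and let $F$ be $\IP_n$ or $\SI_{n,\varepsilon}$ with $\varepsilon>0$. Then
\[
  \PCC_\R(S(F))=\PCC_\C(V(F))=2n.
\]
\end{theorem}

\subsection{Related work}

The closest works are~\cite{BDHLM} and~\cite{Gri2008}. Theorem~\ref{thm:main} and the use of $R_F$ in this model are due to the former. Our Lemma~\ref{lem:test} is Grigoriev's argument for the real case~\cite[Corollary~3.2]{Gri2008}, which we apply over $\C$ as well.

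A polynomial $F$ with $DF=\lambda F$ is called a \emph{Darboux polynomial} of $D$. That factors of Darboux polynomials are again Darboux polynomials is classical~\cite[Proposition~2.2.1]{Now94}, and Lemma~\ref{lem:factor} is a special case of it. Our contribution is to use this fact in place of the Hessian analysis.

Differential criteria for a function to depend on $X$ through a few intermediate quantities go back at least to Leontief~\cite{Leo47}. Bordered mixed Hessians have been used to bound the message spaces of economic mechanisms~\cite{Chen92,HR06}. Up to sign, $R_F$ is the determinant that defines the rotational curvature of Phong and Stein~\cite{PS86}.

Luo and Tsitsiklis~\cite{LT93} proved lower bounds for evaluation using transcendence degree. Bl\"aser and Vicari~\cite{BV08} used such bounds for deterministic protocols, including protocols for decision problems. Counting the vector fields that annihilate the messages is dual to counting algebraically independent messages, so Section~\ref{sec:fields} is related to these methods.

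\subsection{Discussion and open problems}

\begin{itemize}
\item Theorem~\ref{thm:facet} looks at one irreducible piece of the boundary. It therefore gives only a constant bound for unions of hyperplanes, such as $V(\SI_n)$, for which Grigoriev has a different argument.
\item For $\IP_n$, the equation $DF=\lambda F$ yields more than the rank of $B_F$ does. Is there an exact description of $\PCC_\C(V(F))$ for every irreducible $F$?
\item In the model of~\cite{BV08}, Bob's messages may depend on Alice's, and hers on his. Our proof uses that each message depends on one input only. It does not answer the question from~\cite{BDHLM} about probabilistic protocols in that model.
\end{itemize}

\section{Preliminaries}
\label{sec:prelims}

Throughout, $X=(X_1,\ldots,X_n)$, $Y=(Y_1,\ldots,Y_n)$ and $\F\in\{\R,\C\}$. Irreducible polynomials are nonconstant, and they are prime in $\F[X,Y]$. Over either field, $\partial S$ consists of the points $z$ such that every Euclidean ball around $z$ meets both $S$ and its complement.

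Let $I(Z)$ be the ideal of polynomials vanishing on $Z$. The dimension of a semialgebraic or constructible set $Z$ is the Krull dimension of $\F[X,Y]/I(Z)$, that is, the greatest length of a chain of prime ideals containing $I(Z)$. We need three textbook facts, and only to check that the hypotheses of Theorem~\ref{thm:main} give a facet polynomial.

\begin{fact}[{\cite{Eis95}, \cite[Section~2.8]{BCR98}}]
\label{fact:standard}
\leavevmode
\begin{enumerate}
\item The ring $\F[X,Y]$ has Krull dimension $2n$.
\item A nonempty semialgebraic set that is a smooth $d$-dimensional submanifold of $\R^{2n}$ has dimension $d$.
\item (Nullstellensatz.) An irreducible $F\in\C[X,Y]$ divides every polynomial that vanishes on $V(F)$.
\end{enumerate}
\end{fact}

\subsection{Protocol for set-recognition}

We allow several tests at a node, as in~\cite{Gri2008}. This includes the model of~\cite{BDHLM}, which has one.

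\begin{definition}[Protocols]
A \emph{deterministic protocol} is a finite rooted tree whose leaves say accept or reject. Each internal node carries a \emph{message}, which is a polynomial in $\F[X]$ or in $\F[Y]$. It also carries finitely many \emph{tests}, each of the form
\begin{equation}
\label{eq:test}
  G(X,Y)=P\bigl(a_1(X),\ldots,a_s(X),b_1(Y),\ldots,b_t(Y)\bigr).
\end{equation}
Here $P$ is a polynomial, and the $a_k$ and $b_\ell$ are the messages on the path from the root up to and including that node. An input moves to the child determined by the outcomes of the tests: their signs over $\R$, and whether they vanish over $\C$. The \emph{cost} is the largest number of messages on a path.

A \emph{probabilistic protocol} is a distribution over finitely many deterministic protocols, and its cost is the largest of theirs. It \emph{recognizes} $S$ if it accepts each point of $S$ with probability at least $2/3$ and each other point with probability at most $1/3$. The least cost of such a protocol is $\PCC_\F(S)$.
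\end{definition}

We regard a test as the composed polynomial $G\in\F[X,Y]$. For every test, $s+t$ is at most the cost.

\section{Communication complexity via vector fields}
\label{sec:fields}

For $v\in\F[X]^n$, let
\[
  D_v=\sum_{i=1}^nv_i(X)\frac{\partial}{\partial X_i}.
\]
This operator commutes with each $\partial/\partial Y_j$ and does not increase the degree in $Y$.

\begin{observation}[Vector fields that annihilate a test]
\label{obs:kernel}
If $G$ has the form \eqref{eq:test}, then $D_vG=0$ for at least $n-s$ vectors $v\in\F[X]^n$ that are linearly independent over $\F(X)$.
\end{observation}

\begin{proof}
The conditions $D_va_1=\cdots=D_va_s=0$ are $s$ homogeneous linear equations in the $n$ entries of $v$. Take a basis of solutions over $\F(X)$ and clear denominators. Since $D_vb_\ell=0$ as well, the chain rule gives $D_vG=0$.
\end{proof}

\begin{lemma}[Passing to a factor]
\label{lem:factor}
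Let $F$ be an irreducible factor of a nonzero polynomial $G$ with $D_vG=0$. Then $D_vF=\lambda F$ for some $\lambda\in\F[X]$.
\end{lemma}

\begin{proof}
Write $G=F^mh$ with $m\geq1$ and $F\nmid h$. Dividing $D_vG=0$ by $F^{m-1}$ gives
\[
  mh\,D_vF=-F\,D_vh.
\]
As $F$ is prime, $D_vF=\lambda F$ for some polynomial $\lambda$. As $D_v$ does not increase the degree in $Y$, this polynomial does not involve $Y$.
\end{proof}

\begin{lemma}[Rank bound]
\label{lem:rank}
Let $F$ be an irreducible factor of a nonzero polynomial $G$ of the form \eqref{eq:test}. Then $\min\{s,t\}\geq\rank B_F-1$.
\end{lemma}

\begin{proof}
Let $v$ be one of the vectors of Observation~\ref{obs:kernel}, and let $\lambda$ be given by Lemma~\ref{lem:factor}. Since $v$ and $\lambda$ do not involve $Y$,
\[
  \begin{pmatrix}v^T&-\lambda\end{pmatrix}B_F
  =\begin{pmatrix}\bigl(\nabla_Y(D_vF-\lambda F)\bigr)^T&\;D_vF-\lambda F\end{pmatrix}=0.
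\]
The vectors $v$ remain independent over $\F(X,Y)$, so the left kernel of $B_F$ has dimension at least $n-s$. Hence $\rank B_F\leq(n+1)-(n-s)=s+1$. Exchanging the players transposes $B_F$, and gives $\rank B_F\leq t+1$.
\end{proof}

\section{Framework for probabilistic lower bounds}
\label{sec:framework}

It remains to find a test to which Lemma~\ref{lem:rank} applies.

\begin{lemma}[A test divisible by $F$; after Grigoriev]
\label{lem:test}
If $F$ is a facet polynomial of $S$, then every probabilistic protocol recognizing $S$ contains a nonzero test that is divisible by $F$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the product of all nonzero tests in all the trees of the protocol. If $\Pi(z)\neq0$, then each test is either identically zero or nonzero at $z$. By continuity, all outcomes are constant on some ball around $z$, and so is the acceptance probability. This ball cannot meet both $S$ and its complement, so $z\notin\partial S$.

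Thus $\Pi$ vanishes on $\partial S$, and $F\mid\Pi$. Being prime, $F$ divides one of the tests in the product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facet}]
Apply Lemma~\ref{lem:rank} to the test from Lemma~\ref{lem:test}. The cost is at least $s+t\geq2(\rank B_F-1)$.
\end{proof}

To deduce Theorem~\ref{thm:main}, we check that its hypotheses make $F$ a facet polynomial.

\subsection{Over the real numbers}

\begin{lemma}
\label{lem:real}
Let $F\in\R[X,Y]$ be irreducible.
\begin{enumerate}
\item If $S$ is semialgebraic and $\dim(\partial S\cap V(F))\geq2n-1$, then $F$ is a facet polynomial of $S$.
\item If $F(u)=0$ and $\nabla F(u)\neq0$ for some $u$, then $F$ is a facet polynomial of $S(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $Z=\partial S\cap V(F)$, and suppose that $G$ vanishes on $\partial S$ but $F\nmid G$. Every prime ideal containing $I(Z)$ contains both $F$ and $G$, so it strictly contains $(F)$. Any chain of such primes can therefore be extended by $(0)\subsetneq(F)$. By Fact~\ref{fact:standard}(1), $\dim Z\leq2n-2$, a contradiction.

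(2) Take an open ball $U$ around $u$ on which $\nabla F\neq0$. By the implicit function theorem, $V(F)\cap U$ is a smooth manifold of dimension $2n-1$. It lies in $\partial S(F)$, because $F$ becomes positive when we leave it along the gradient. Now use Fact~\ref{fact:standard}(2) and part (1).
\end{proof}

\subsection{Over the complex numbers}

\begin{lemma}
\label{lem:complex}
Let $F\in\C[X,Y]$ be irreducible. If $I(S)\neq(0)$ and the Zariski closure of $S$ contains $V(F)$, then $F$ is a facet polynomial of $S$. In particular, $F$ is a facet polynomial of $V(F)$.
\end{lemma}

\begin{proof}
A nonzero polynomial vanishes on $S$, so $S$ contains no ball and $S\subseteq\partial S$. A polynomial vanishing on $\partial S$ thus vanishes on the Zariski closure of $S$, and hence on $V(F)$. By the Nullstellensatz, it is divisible by $F$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
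In all three parts $F\nmid R_F$; in part (3) this is seen by evaluating at $u$. So $\Det B_F\neq0$ by \eqref{eq:det}, and Theorem~\ref{thm:facet} gives the bound $2n$ once $F$ is known to be a facet polynomial.

For part (1), this is Lemma~\ref{lem:real}(1). For part (2), it is Lemma~\ref{lem:complex}, since $\dim S<2n$ implies $I(S)\neq(0)$. For part (3), use Lemma~\ref{lem:complex} over $\C$. Over $\R$, use Lemma~\ref{lem:real}(2), noting that $R_F(u)\neq0$ forces the column $\nabla_XF(u)$ to be nonzero.
\end{proof}

There is also a version of Theorem~\ref{thm:main} in~\cite[Section~5]{BDHLM} that assumes an $r\times r$ minor of $\HH(F)$ not divisible by $F$, and concludes a bound of $2(r-2)$. Since $\HH(F)$ is a submatrix of $B_F$, Theorem~\ref{thm:facet} improves both the hypothesis and the conclusion.

\begin{corollary}
If $F$ is a facet polynomial of $S$ and $\HH(F)$ has a nonzero $r\times r$ minor, then $\PCC_\F(S)\geq2(r-1)$.
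\end{corollary}

\begin{remark}
The Schur complement of the corner entry of $B_F$ is $F\cdot\HH(\log F)$. Theorem~\ref{thm:facet} can thus be written as $\PCC_\F(S)\geq2\rank\HH(\log F)$. This is the rank bound for evaluation, with $\log F$ in place of $F$.
\end{remark}

\section{New probabilistic lower bounds}
\label{sec:new}

We now prove Theorem~\ref{thm:new}. Sending all coordinates gives the upper bounds. For each lower bound we check that $F$ is irreducible and has a real zero with nonzero gradient. Lemmas~\ref{lem:real}, \ref{lem:complex} and~\ref{lem:test} then provide a nonzero test $G$ of the form \eqref{eq:test} with $F\mid G$.

If $s<n$, Observation~\ref{obs:kernel} and Lemma~\ref{lem:factor} give $v\in\F[X]^n$ and $\lambda\in\F[X]$ with
\begin{equation}
\label{eq:darboux}
  v\neq0,\qquad D_vG=0,\qquad D_vF=\lambda F.
\end{equation}
We show that this is impossible. The same argument with the players exchanged gives $t\geq n$.

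\subsection{Inner product}

\begin{proof}[Proof of Theorem~\ref{thm:new} for $F=\IP_n$]
The quadratic form $F$ has rank $2n>2$, so it is not a product of linear forms and is irreducible. At $X=(1,0,\ldots,0)$, $Y=0$, it vanishes and has nonzero gradient.

The last equation of \eqref{eq:darboux} reads $\sum_iv_iY_i=\lambda\sum_iX_iY_i$. Hence $v_i=\lambda X_i$ for all $i$, and $\lambda\neq0$. So $D_vG=0$ becomes
\[
  \sum_{i=1}^nX_i\frac{\partial G}{\partial X_i}=0.
\]
This operator multiplies each monomial by its degree in $X$. Therefore $G\in\F[Y]$, which is impossible for a nonzero multiple of $\IP_n$.
\end{proof}

\subsection{The \texorpdfstring{$\varepsilon$}{epsilon}-SI set}

\begin{proof}[Proof of Theorem~\ref{thm:new} for $F=\SI_{n,\varepsilon}$]
Suppose that $F=gh$. On each hyperplane $X_i=Y_j$ we have $gh=-\varepsilon$, so $g$ is constant there, with value $g(0)$. Thus $\SI_n$ divides $g-g(0)$, and $g$ is constant or has degree $n^2=\deg F$. Hence $F$ is irreducible. At $X_1=\cdots=X_n=\varepsilon^{1/n^2}$, $Y=0$, it vanishes and $\partial F/\partial X_1\neq0$.

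View $F$ as a polynomial in $Y$. Its coefficient of $(Y_1\cdots Y_n)^n$ is $\pm1$. Comparing this coefficient in $D_vF=\lambda F$ gives $\lambda=0$, so $D_v\SI_n=0$. By Lemma~\ref{lem:factor}, the factor $X_i-Y_1$ of $\SI_n$ divides $D_v(X_i-Y_1)=v_i$. But $v_i$ does not involve $Y_1$, so $v_i=0$ for every $i$. This contradicts \eqref{eq:darboux}.
\end{proof}

\section{Extension to bounded-time BSS machines}
\label{sec:bss}

A \emph{bounded-time BSS machine} is a finite computation tree on real registers, which initially hold the inputs and some constants. A node applies one of $+,-,\times,/$, never dividing by zero, or it branches on the sign of a register. A leaf outputs a register. In a \emph{BSS protocol}, the messages and the referee's tests are computed by such machines~\cite[Section~8]{BDHLM}. The cost is still the number of messages.

\begin{theorem}
\label{thm:bss}
If $F$ is a facet polynomial of $S\subseteq\R^n\times\R^n$, then every probabilistic BSS protocol recognizing $S$ has cost at least $2(\rank B_F-1)$.
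\end{theorem}

By Lemma~\ref{lem:real} and \eqref{eq:det}, this includes the BSS version of Theorem~\ref{thm:main}(1) proved in~\cite{BDHLM}.

\begin{proof}
Substitute the machines into the protocol trees, and delete the nodes that no input reaches. By induction along a path, each register at a node holds a rational function of $(X,Y)$ that is defined at every input reaching that node.

Let $\Pi$ be the product of the numerators, in lowest terms, of all nonzero functions on which a tree branches. If $\Pi(z)\neq0$, then each such function on a path taken by $z$ is continuous and nonzero at $z$. Nearby inputs therefore take the same paths. As in Lemma~\ref{lem:test}, $\Pi$ vanishes on $\partial S$, so some tree branches on a function
\[
  G=F^mg/h,\qquad m\geq1,\qquad g,h\in\R[X,Y],\qquad F\nmid gh.
\]

If this branch is inside a player's machine, then $G$, and hence $F$, involves only that player's variables. In that case $\rank B_F=1$ and there is nothing to prove.

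Otherwise, $G$ lies in the field generated over $\R$ by the messages $a_1,\ldots,a_s\in\R(X)$ and $b_1,\ldots,b_t\in\R(Y)$ on its path. The proof of Observation~\ref{obs:kernel} again gives at least $n-s$ independent vectors $v\in\R[X]^n$ with $D_vG=0$. For each of them,
\[
  mgh\,D_vF=F\,(g\,D_vh-h\,D_vg),
\]
so $D_vF=\lambda F$ with $\lambda\in\R[X]$, as in Lemma~\ref{lem:factor}. The proof of Lemma~\ref{lem:rank} now gives $\min\{s,t\}\geq\rank B_F-1$.
\end{proof}

\begin{remark}
For $n\geq2$, the BSS complexity of $S(\IP_n)$ is exactly $2n-2$, so Theorem~\ref{thm:new} does need polynomial protocols. The lower bound follows from Theorem~\ref{thm:bss} and $\HH(\IP_n)=I_n$.

For the upper bound, Alice scales a nonzero $X$ by a positive factor onto one of the $2n$ faces of the cube $[-1,1]^n$, say the $k$th. She sends the $n-1$ free coordinates, with $3k$ added to the first. If $X=0$, she sends zeros. Bob does likewise. The referee recovers both scaled vectors, and their inner product has the same sign as $\IP_n(X,Y)$.
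\end{remark}

\end{document}
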